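\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{\sc Stable N\'eel wall motions\\ in time-dependent fields of large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huber constructed time-periodic N\'eel wall motions for the full Landau-Lifshitz-Gilbert equation in soft films, for applied fields with small amplitude and a specially chosen time average. We show that the amplitude may be arbitrarily large if the film is thin enough or the frequency is high enough. For spatially uniform fields, periodic or not, the motions we construct are locally unique up to translations and exponentially stable under the nonlinear flow. In sufficiently thin films they exist for every time average below the anisotropy field. For small amplitudes we also remove the restriction on the material parameters, apart from a discrete set of film thicknesses.
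\end{abstract}

\section{Introduction}
A domain wall is a narrow layer in which the magnetization of a ferromagnet turns from one preferred direction to another. In a thin film the turn takes place within the film plane, and the layer is called a N\'eel wall (see Hubert and Sch\"afer \cite{HS}). A magnetic field along the preferred axis sets the wall in motion. We study this motion when the field depends on time and need not be weak.

We use the model of Huber \cite{Huber}. The film has thickness $\delta$, exchange length $d$, quality factor $Q$, and easy axis $e_2$. The magnetization $m:\R\times\R\to S^2$ tends to $\pm e_2$ as $x\to\pm\infty$ and solves the Landau-Lifshitz-Gilbert equation (LLG)
\begin{gather*}
m_t=\alpha\, m\times H_{\rm eff}-m\times(m\times H_{\rm eff}),\\
H_{\rm eff}=d^2m''-Q(m_1,0,m_3)-(\mathcal S_\delta m_1,0,m_3-\mathcal S_\delta m_3)+h_{\rm ext}e_2 .
\end{gather*}
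Here $\alpha\in\R$, and the stray field operator $\mathcal S_\delta$ is the Fourier multiplier with symbol $1-(1-e^{-\delta|\xi|})/(\delta|\xi|)$.

The closest earlier result is \cite[Theorem 6.1]{Huber}. It assumes that $\nu=\delta/(d\sqrt Q)$ is bounded above and that $Q$ is small (the parameter $\kappa$ of \cite{Huber} is $\nu^{-2}$). For a $T$-periodic function $h$ it gives $T$-periodic walls with $h_{\rm ext}=\lambda h+\gamma(\lambda)$, provided $\lambda$ is small in dependence on $Q$, $T$, and $h$. Stability is not addressed.

Later work on the dynamics of N\'eel walls has concentrated on the damped wave equation that Capella, Melcher, and Otto \cite{CMO} derived from LLG in a different limit. For that equation, Capella, Melcher, Morales, and Plaza proved the stability of static walls \cite{CMMP1} and of walls driven by a weak constant field \cite{CMMP2}. Together with Linse \cite{CLMMP}, they constructed periodic walls for weak fields with $h(t+T/2)=-h(t)$ and proved their spectral stability.

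More is known for models without a nonlocal term. Goussev, Robbins, and Slastikov \cite{GRS} found exact walls in uniaxial wires for arbitrary time-dependent fields, and C\^ote and Ignat \cite{CI} proved their asymptotic stability for small fields. Zero and constant fields are treated in \cite{CL,Jizzini,Takasao}. For scalar bistable equations, periodic fronts are obtained by Alikakos, Bates, and Chen \cite{ABC} with the comparison principle. The present equation offers neither exact solutions nor a comparison principle.

Our goal is to relax the restrictions of \cite{Huber} on the amplitude, the time average, and the parameters. Write $h=h_{\rm ext}/Q$ for a spatially uniform field. We allow an arbitrary bound on $|h|$ and require that the long time averages of $h$ stay below $1$ in modulus. In the units of Section 2, the only smallness conditions are
\[
Q\le\eta\qquad\text{and}\qquad \nu\sup_{|t-s|\le1}\Big|\int_s^t h\Big|\le\eta .
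\]
The second holds for weak fields, for strong fields with zero mean and high frequency, and for all the fields considered if the film is thin enough. We prove the following.
\begin{itemize}
\item There is a moving wall, defined for all times, which is locally unique up to translations and attracts nearby solutions exponentially. If $h$ is periodic, the wall is periodic up to a drift, and the drift speed is strictly monotone in the time average of $h$ (Theorem \ref{thm:A}).
\item A small constant correction of a periodic field with zero mean removes the drift, even after a small $x$-dependent field is added. This gives time-periodic walls at large amplitude (Theorem \ref{thm:B}).
\item Huber's theorem holds for every $Q>0$ and every thickness outside a discrete set (Theorem \ref{thm:C}).
\end{itemize}

For the first two results we treat LLG as a singular perturbation of its overdamped limit, which goes back to \cite{GE,KS}, and we follow the wall by modulation as in \cite{CI}. The main linear ingredient is a decay estimate for large fields. It combines the factorization of the linearized operator used in \cite{CL} with a moving weight. Exponential weights for fronts are classical \cite{Sattinger}; ours is adapted to the whole region swept by the wall. The spectral gap of the static wall is due to \cite{CMO}.

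Section 2 collects estimates for the static wall and writes LLG in a moving frame. Sections 3 and 4 treat the linear operators for the out-of-plane and in-plane angles. Section 5 contains the nonlinear estimates, and the theorems are stated and proved in Section 6.

\paragraph{Notation.}
Function spaces are taken over $\R$, and $\|\cdot\|$, $(\cdot,\cdot)$, and $\perp$ refer to $L^2$. A prime is a space derivative. We often use $\|f\|_\infty^2\le\|f\|\|f'\|$. For measurable fields $H(t,x)$ and $h(t)$ we put
\[
\|H\|_*=\operatorname*{ess\,sup}_t\,\sup_x\|H(t)\|_{L^2(x,x+1)},\qquad [h]=\sup_{|t-s|\le1}\Big|\int_s^th\Big| .
\]
Summation over unit intervals gives $\|H(t)f\|\le C\|H\|_*\|f\|_{H^1}$.

We fix $\alpha\in\R$, $M\ge1$, $a\in(0,1)$, and $\nu_0>0$. Positive constants $C$ and $\beta$ depend only on these four numbers, while $C_0$ is absolute. Constants $C_\tau$ may also depend on a time $\tau\ge2$. The letter $\omega$ denotes a function of $\eta$ that depends on the same data as $C_\tau$ and tends to $0$ as $\eta\to0$. All of these may change from line to line.

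\section{N\'eel walls and LLG in a moving frame}

\paragraph{Scaling and the static wall.}
We measure lengths in units of $d/\sqrt Q$ and times in units of $1/((1+\alpha^2)Q)$, and we set $\epsilon=Q$ and $H=h_{\rm ext}/Q$. In Gilbert's form, LLG becomes
\begin{equation}\label{LLG}
\begin{gathered}
m_t-\alpha\,m\times m_t=-m\times(m\times\mathcal H),\\
\mathcal H=m''-(1+\Lambda)m_1\,e_1-(1+\epsilon^{-1}-\Lambda)m_3\,e_3+He_2 .
\end{gathered}
\end{equation}
The multiplier $\Lambda$ has the symbol
\[
\widehat\Lambda(\xi)=\frac1\epsilon\int_0^1\big(1-e^{-s\epsilon\nu|\xi|}\big)\,ds,\qquad
0\le\widehat\Lambda\le\min\Big\{\frac1\epsilon,\frac{\nu|\xi|}2\Big\},\qquad
|\partial_\nu\widehat\Lambda|\le\frac{|\xi|}2 .
\]
We quote the following facts from \cite[Section 2, Lemmas 4.1 and 4.2]{Huber}, which build on \cite{Melcher,CMO}. For all $\epsilon,\nu>0$, the energy
\[
E_\nu(\theta)=\|\theta'\|^2+(\cos\theta,(1+\Lambda)\cos\theta)
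\]
has a minimizer $\Theta=\Theta_\nu$ subject to $\theta(0)=0$ and $\theta(\pm\infty)=\pm\pi/2$. It is odd and nondecreasing, $\Theta'(0)>0$, and $\Theta',\cos\Theta\in H^j$ for all $j$. It solves
\begin{equation}\label{EL}
\Theta''+q\sin\Theta=0,\qquad q=(1+\Lambda)\cos\Theta .
\end{equation}
With $V=\Theta'^2+q\cos\Theta$, define the self-adjoint operators
\[
L_1=-\partial^2+1+\epsilon^{-1}-\Lambda-V,\qquad
L_2w=-w''-q\cos\Theta\,w+\sin\Theta\,(1+\Lambda)(w\sin\Theta).
\]
Up to scaling, these are $-\mathcal L_1^\epsilon$ and $-\mathcal L_2^\epsilon$ of \cite{Huber}. One has $L_2\Theta'=0$ and
\begin{equation}\label{gap}
(L_2w,w)\ge\int(\Theta'^2+\sin^2\Theta)\,w^2\qquad\text{for $w\in H^1$ with $w(0)=0$.}
\end{equation}
For $\nu=0$ we have $\Lambda=0$, and the minimizer is $\Theta_0=\arcsin\tanh$. The next lemma is uniform in $\epsilon$. The convexity used in (ii) is known from \cite{CMO,CM}.

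\begin{lem}\label{lem:static}
We have $\|V\|_\infty\le C_0(1+\nu^2)$. For $\epsilon>0$ and $\nu,\tilde\nu\in[0,\nu_0]$:
\begin{enumerate}
\item[(i)] $\|\Theta'\|_{H^2}+\|\cos\Theta\|_{H^3}\le C$ and $\Theta'^2+\sin^2\Theta\ge1/C$.
\item[(ii)] $\|\Theta_\nu-\Theta_{\tilde\nu}\|_{H^2}\le C|\nu-\tilde\nu|^{1/10}$.
\item[(iii)] If $\nu>0$, then $(L_2w,w)\ge\|w\|_{H^1}^2/C$ for all $w\in H^1$ with $w\perp\Theta'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u=\cos\Theta$. Comparison with $\Theta_0$ gives $\|\Theta'\|^2+\|u\|^2\le C_0(1+\nu)$. From \eqref{EL} we obtain in turn
\begin{gather*}
\|\Theta''\|\le\|u\|+\tfrac\nu2\|\Theta'\|\le C_0(1+\nu)^{3/2},\qquad \|\Theta'\|_\infty\le C_0(1+\nu),\\
\|u''\|\le C_0(1+\nu)^{3/2},\qquad \|\Lambda u\|_\infty^2\le\tfrac{\nu^2}4\|u'\|\|u''\|\le C_0(1+\nu)^4 .
\end{gather*}
This bounds $V$, and differentiating \eqref{EL} gives the upper bounds in (i). Since $u$ is even and decreases in $|x|$, we have $2|x|u(x)^2\le\|u\|^2$. Hence $\sin^2\Theta\ge1/2$ for $|x|\ge x_1$, with $x_1\le C$. As $|\Theta''|\le C|\Theta|$, Gronwall's inequality shows that the values of $\Theta^2+\Theta'^2$ on $[-x_1,x_1]$ are comparable. This completes (i).

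For (ii), let $\tilde u=\cos\Theta_{\tilde\nu}$ and use $\sgn(x)\arccos\frac{u+\tilde u}2$ as a competitor. The function $(u,p)\mapsto p^2/(1-u^2)$ is convex and $\Lambda\ge0$, so
\[
E_\nu(\Theta_\nu)\le\tfrac12E_\nu(\Theta_\nu)+\tfrac12E_\nu(\Theta_{\tilde\nu})-\tfrac14\|u-\tilde u\|^2 .
\]
At both minimizers $|E_\nu-E_{\tilde\nu}|\le C|\nu-\tilde\nu|$, and $E_{\tilde\nu}(\Theta_{\tilde\nu})\le E_{\tilde\nu}(\Theta_\nu)$. Thus $\|u-\tilde u\|^2\le C|\nu-\tilde\nu|$. By (i) and monotonicity, both phases have modulus at least $\min\{|x|,1\}/C$. Their difference $e$ therefore satisfies
\[
|e|\le C|x|,\qquad \min\{|x|,1\}\,|e|\le C|u-\tilde u| .
\]
Hence $\|e\|^2\le Cr^3+Cr^{-2}|\nu-\tilde\nu|$ for $0<r\le1$, which gives $\|e\|\le C|\nu-\tilde\nu|^{3/10}$. Interpolation with $\|e\|_{H^3}\le C$ proves (ii).

For (iii), put $\tilde w=w-w(0)\Theta'/\Theta'(0)$. By \eqref{gap} and (i),
\[
(L_2w,w)=(L_2\tilde w,\tilde w)\ge\|\tilde w\|^2/C\ge\|w\|^2/C .
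\]
We combine this with $(L_2w,w)\ge\|w'\|^2-C\|w\|^2$.
\end{proof}

Since $(\cos\Theta,\Theta')=2$, the mobility $\mu=2/\|\Theta'\|^2$ lies in $[1/C,C]$. If $\Pi$ is the orthogonal projection onto $\{\Theta'\}^\perp$, then $\Pi\cos\Theta=\cos\Theta-\mu\Theta'$.

\paragraph{Choice of coordinates.}
LLG is semilinear in the Mercator coordinates
\[
m=\mm(\theta,\chi)=(\sech\chi\cos\theta,\ \sech\chi\sin\theta,\ \tanh\chi).
\]
Taking the components of \eqref{LLG} along $e=(-\sin\theta,\cos\theta,0)$ and $m\times e$, and multiplying by $\cosh\chi$, we find
\[
\theta_t+\alpha\chi_t=\theta''+F_1+R_1,\qquad \chi_t-\alpha\theta_t=\chi''-\epsilon^{-1}\chi+F_2+R_2,
\]
where
\begin{align*}
F_1&=\cosh\chi\,\big(\sin\theta\,(1+\Lambda)m_1+H\cos\theta\big),\\
F_2&=\sinh\chi\,\big(\cos\theta\,(1+\Lambda)m_1-H\sin\theta\big)-(1-\Lambda)\tanh\chi,\\
R_1&=-2\tanh\chi\;\chi'\theta',\qquad
R_2=\tanh\chi\,(\theta'^2-\chi'^2)+\epsilon^{-1}(\chi-\tanh\chi).
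\end{align*}
From now on, except in Section 3 and Theorem \ref{thm:C}, we assume $\epsilon\le1$ and $\nu\le\nu_0$. For $U=(v,\chi)$ we set
\begin{gather*}
\psi=v+\alpha\chi,\qquad KU=U-U''+\epsilon^{-1}(0,\chi),\\
|U|_1^2=(KU,U)=\|U\|_{H^1}^2+\epsilon^{-1}\|\chi\|^2,\qquad |U|_2=\|KU\| .
\end{gather*}
By Plancherel's theorem, $|U|_2$ controls $|U|_1$ and $\|U\|_{H^2}$, and
\begin{equation}\label{norms}
\begin{gathered}
\|\chi\|_\infty\le\epsilon^{1/4}|U|_1,\qquad \|\chi\|_{H^1}\le\sqrt\epsilon\,|U|_2,\qquad \|\chi\|\le\epsilon|U|_2,\\
|U|_1\le C\|\psi\|_{H^1}+C\sqrt\epsilon\,|U|_2 .
\end{gathered}
\end{equation}

\paragraph{Position and shape.}
Fix a small $\rho_0\in(0,1]$, depending on the same data as $C$. A magnetization $m$ has \emph{position} $X\in\R$ and \emph{shape} $U$ if
\[
m(\cdot+X)=\mm(\Theta+v,\chi),\qquad \psi\perp\Theta',\qquad |U|_1\le\rho_0 .
\]
Every $m$ that is close to a translate of $\mm(\Theta,0)$ in the norm $\|m\|_{H^1}+\epsilon^{-1/2}\|m_3\|$ has a unique position, and its shape is bounded by $C$ times this distance. Indeed, for small $\tilde\psi$ the function
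\[
\xi\mapsto\big(\Theta(\cdot+\xi)-\Theta+\tilde\psi(\cdot+\xi),\,\Theta'\big)
\]
has derivative at least $\|\Theta'\|^2/2$ near $0$. Its zero is a $C^1$ function of $\tilde\psi\in L^2$.

Solutions of \eqref{LLG} are understood in the class $m-\mm(\Theta,0)\in H^1_{\rm loc}L^2\cap L^2_{\rm loc}H^2$, where the first space refers to time. Along a solution with a shape, $X$ is therefore absolutely continuous. Put $y=x-X(t)$, $c=-\dot X$, and $\theta=\Theta+v$, and regard $H$ as a function of $(t,y)$. The condition $\psi\perp\Theta'$ is preserved exactly when
\[
c=c(H,U):=\frac{(\theta''+F_1+R_1,\Theta')}{(\Theta'+\psi',\Theta')} .
\]
Thus \eqref{LLG} is equivalent to $\dot X=-c(H,U)$ together with
\begin{equation}\label{shape}
JU_t+KU=N(H,U)+R(U),\qquad J=\begin{pmatrix}1&\alpha\\-\alpha&1\end{pmatrix},
\end{equation}
where $R=(R_1,R_2)$ and $N=U+(\Theta''+F_1,F_2)-c(H,U)\,J(\theta',\chi')$. The first row of \eqref{shape} reads
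\begin{equation}\label{row}
\psi_t=\cG(H,U)+R_1(U),\qquad \cG=\theta''+F_1-c(H,U)(\Theta'+\psi').
\end{equation}

\paragraph{Admissible fields and linearization.}
Let $\cA(M,a)$ be the set of all $h\in L^\infty(\R)$ such that
\[
\|h\|_\infty\le M,\qquad h=h_0+\dot g\quad\text{with}\quad \|h_0\|_\infty\le a,\quad \|g\|_\infty\le M .
\]
It contains every $h$ with $\|h\|_\infty\le a$. It also contains every $T$-periodic $h$ whose mean lies in $[-a,a]$, as soon as $M\ge(1+T)\|h\|_\infty$. For $0<\eta\le1$, our standing assumption is
\begin{equation}\tag{$A_\eta$}
H=h(t)+k(t,y),\quad h\in\cA(M,a),\quad \epsilon\le\eta,\quad \nu[h]\le\eta,\quad \|k\|_*\le\eta .
\end{equation}
It is invariant under time shifts. We define
\[
A=\mu\partial+\sin\Theta,\qquad \cL(t)=L_2+h(t)\Pi A,\qquad
\ell(U)=-\frac{(v\sin\Theta+\mu\psi',\Theta')}{\|\Theta'\|^2}.
\]
An integration by parts shows that $|\ell(U)|\le C\|U\|$.

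\begin{lem}\label{lem:nonlin}
Assume $(A_\eta)$ and let $|U|_1,|\tilde U|_1\le\sigma\le\rho_0$. Write $W=U-\tilde U$, $\chi_W=\chi-\tilde\chi$, and $\psi_W=\psi-\tilde\psi$.
\begin{enumerate}
\item[(i)] As maps from the ball of radius $\rho_0$ in $H^1\times H^1$ to $\R$ and to $L^2\times L^2$, the functions $c(H,\cdot)$ and $N(H,\cdot)$ and their first two derivatives are bounded by $C$. They are affine in $H$, and their parts linear in $H$ obey the same bounds with $C\|H\|_*$. Moreover, $c(h,0)=\mu h$ and $D_Uc(h,0)=h\ell$.
\item[(ii)] $R(0)=0$ and $\|R(U)-R(\tilde U)\|\le C\epsilon^{1/4}\big(|W|_2+|U|_2|W|_1\big)$.
\item[(iii)] $\cG(h,0)=h\Pi\cos\Theta$ and
\[
\|\cG(H,U)-\cG(H,\tilde U)+\cL(t)\psi_W\|_{H^{-1}}\le C\sqrt\epsilon\,|W|_2+C(\sigma+\eta)|W|_1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The bounds in (i) follow from Lemma \ref{lem:static}, the algebra property of $H^1$, and $\|\Lambda\|_{H^1\to L^2}\le\nu_0/2$. Note that $H$ only multiplies the $H^1$ functions $\cosh\chi\cos\theta$ and $\sinh\chi\sin\theta$. In the numerator of $c$ we write $(\theta'',\Theta')=-(\theta',\Theta'')$. The term $(R_1,\Theta')$ is smooth on $H^1\times H^1$ because $\Theta'$ is bounded, and it vanishes to second order at $0$. For $k=0$, the function $\theta''+F_1$ equals $h\cos\Theta$ at $U=0$, and its derivative there is $-L_2v-hv\sin\Theta$. With $L_2\Theta'=0$, this gives the formulas in (i).

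For (ii), let $p_1,p_2\in\{\theta',\chi'\}$. By \eqref{norms},
\begin{align*}
\|(\tanh\chi-\tanh\tilde\chi)p_1p_2\|&\le C\epsilon^{1/4}|W|_1(1+|U|_2),\\
\|\tanh\tilde\chi\,(p_1p_2-\tilde p_1\tilde p_2)\|&\le C\epsilon^{1/4}\|W'\|_\infty\le C\epsilon^{1/4}|W|_2 .
\end{align*}
The derivative of $\chi-\tanh\chi$ is $\tanh^2\chi\le\sqrt\epsilon$. So the last term of $R_2$ contributes at most $\epsilon^{-1/2}\|\chi_W\|\le\sqrt\epsilon\,|W|_2$.

For (iii), the computation above gives the value of $\cG(h,0)$ and
\[
D_U\cG(h,0)U=-L_2v-h\Pi(v\sin\Theta+\mu\psi')=-\cL(t)\psi+\alpha L_2\chi+\alpha h\Pi(\chi\sin\Theta).
\]
The last two terms are bounded in $H^{-1}$ by $C\|\chi\|_{H^1}\le C\sqrt\epsilon\,|U|_2$. Since $\cG=v''-v+N_1$, part (i) shows that $D_U\cG(H,\cdot)$ differs from $D_U\cG(h,0)$ by at most $C(\sigma+\eta)$ on the segment from $\tilde U$ to $U$.
\end{proof}

\section{The linear operator $L_1$}
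This section is needed only for Theorem \ref{thm:C}. Here $\epsilon$ and $\nu$ are arbitrary positive numbers.

\begin{lem}\label{lem:L1}
There is an absolute constant $c_*>0$ such that $L_1:H^2\to L^2$ is invertible whenever $\epsilon(1+\nu^2)\le c_*$. For each fixed $\epsilon>0$, every bounded interval contains only finitely many $\nu>0$ for which $L_1$ is not invertible.
\end{lem}

\begin{proof}
Since $\xi^2-\widehat\Lambda(\xi)\ge-\nu^2/16$, Lemma \ref{lem:static} gives $L_1\ge\epsilon^{-1}-C_0(1+\nu^2)$. This proves the first claim.

Now fix $\epsilon$. At $\nu=0$,
\[
L_1=(-\partial+\tanh)(\partial+\tanh)+\epsilon^{-1}\ge\epsilon^{-1}.
\]
By Lemma \ref{lem:static}(ii), $L_1$ is continuous in $\nu\ge0$ as an operator from $H^2$ to $L^2$. It is therefore invertible for small $\nu$.

The bounded operator $\Lambda$ on $H^j$ is holomorphic in $\nu$ for $\operatorname{Re}\nu>0$. Fix $\nu_1>0$ and consider
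\[
(w,\nu)\mapsto\theta''+\sin\theta\,(1+\Lambda)\cos\theta,\qquad\theta=\Theta_{\nu_1}+w,
\]
as an analytic map taking odd $w\in H^2$ to odd functions in $L^2$. Its $w$-derivative at $(0,\nu_1)$ is $-L_2$. This is invertible on odd functions by Lemma \ref{lem:static}(iii), because $\Theta'$ is even. The analytic implicit function theorem gives a locally unique branch of zeros. By Lemma \ref{lem:static}(ii), this branch is $\Theta_\nu-\Theta_{\nu_1}$.

Thus $L_1$ is real analytic in $\nu\in(0,\infty)$. It is the sum of the invertible operator $-\partial^2+1+\epsilon^{-1}-\Lambda$ and of multiplication by $-V\in H^1$, which is compact from $H^2$ to $L^2$. By the analytic Fredholm theorem, the values of $\nu$ at which $L_1$ is not invertible do not accumulate in $(0,\infty)$. We have already seen that they do not accumulate at $0$.
\end{proof}

\section{The linear operator $\cL(t)$}
The operator $\cL(t)+\partial^2$ is bounded by $C$ from $H^1$ to $L^2$. Hence the equation $p_t+\cL(t)p=f$ is well posed in $L^2H^1\cap H^1H^{-1}$. Testing it with $p$ gives, on any interval $[0,t_1]\subset[0,\tau]$,
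\begin{equation}\label{weak}
\|p\|_{L^2H^1}\le C_\tau\big(\|p(0)\|+\|f\|_{L^2H^{-1}}\big).
\end{equation}
If $f=0$ and $p(0)\in H^1$, then $p\in L^2H^2\cap H^1L^2$, with norm at most $C_\tau\|p(0)\|_{H^1}$. We first prove decay for $\nu=0$, where no smallness of $h$ is needed.

\begin{lem}\label{lem:weight}
Let $\nu=0$ and $h\in\cA(M,a)$. If $w_t+\cL(t)w=0$, $w(0)\in H^1$, and $w(0)\perp\Theta_0'$, then
\[
\|w(t)\|_{H^1}\le Ce^{-\beta t}\|w(0)\|_{H^1}\qquad\text{for all }t\ge0 .
\]
\end{lem}

\begin{proof}
Here $\mu=1$ and $A=\partial+\tanh y$. The kernel of $A$ is spanned by $\Theta_0'=\sech y$, and
\[
L_2=A^*A,\qquad AA^*=1-\partial^2,\qquad A\Pi=A .
\]
Since $AA^*\ge1$, we have $\|Aw\|\ge\|w\|$ for $w\perp\Theta_0'$. So $\|Aw\|$ is equivalent to $\|w\|_{H^1}$ on this subspace, which the flow preserves. The function $z=Aw$ solves
\[
z_t=z''-z-h(t)\,(z'+z\tanh y).
\]
Write $h=h_0+\dot g$ as in the definition of $\cA(M,a)$. Choose $r>M$ such that $(1-\tanh(r-M))^2\le(1-a)/2$, and set
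\[
\phi(t,y)=\log\cosh y-\big(|y-g(t)|-r\big)_+,\qquad\zeta=e^\phi z .
\]
The function $\phi$ is Lipschitz, and $|\phi|\le r+M+\log2$. Integration by parts gives
\[
\frac12\frac d{dt}\|\zeta\|^2=-\|\zeta'\|^2+\int P\zeta^2,\qquad P=\phi_t+\phi'^2-1+h\,(\phi'-\tanh y).
\]
Where $|y-g|<r$, we have $P=-\sech^2y\le-\sech^2(r+M)$. Where $|y-g|>r$, we have $|y|\ge r-M$ and $\sgn(y-g)=\sgn y$, so that
\[
P=(\dot g-h)\sgn y+(1-|\tanh y|)^2-1\le a+\frac{1-a}2-1=-\frac{1-a}2 .
\]
Thus $P\le-\beta$ almost everywhere, and $\|\zeta(t)\|\le e^{-\beta t}\|\zeta(0)\|$. As $\phi$ is bounded, the claim follows.
\end{proof}

\begin{lem}\label{lem:decay}
Assume $(A_\eta)$ and let $\tau\ge2$.
\begin{enumerate}
\item[(i)] If $w_t+\cL(t)w=0$, $w(0)\in H^1$, and $w(0)\perp\Theta'$, then
\[
\|w\|_{L^2(\tau-1,\tau;H^1)}\le(Ce^{-\beta\tau}+\omega)\|w(0)\|_{H^1}.
\]
\item[(ii)] If $z_t+\cL(t)z=h\Pi\cos\Theta$ and $z(0)=0$, then $\|z\|_{L^2(0,\tau;H^1)}\le\omega$.
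\end{enumerate}
\end{lem}

\begin{proof}
Since $\nu[h]\le\eta$, one of the following two cases occurs.

Case 1: $\nu\le\sqrt\eta$. Let $\cL^0(t)$ and $\Pi^0$ be the operators for $\nu=0$. Lemma \ref{lem:static} and $\cos\Theta_0=\Theta_0'$ give
\begin{equation}\label{close}
\|\cL(t)-\cL^0(t)\|_{H^1\to L^2}+\|\Pi-\Pi^0\|_{L^2\to L^2}+\|\Pi\cos\Theta\|\le\omega .
\end{equation}
Now (ii) follows from \eqref{weak}. For (i), let $w^0_t+\cL^0(t)w^0=0$ with $w^0(0)=\Pi^0w(0)$. Then $p=w-w^0$ satisfies
\[
p_t+\cL p=(\cL^0-\cL)w^0,\qquad p(0)=(\Pi-\Pi^0)w(0).
\]
So $\|p\|_{L^2H^1}\le\omega\|w(0)\|_{H^1}$ by \eqref{weak}, and we apply Lemma \ref{lem:weight} to $w^0$.

Case 2: $[h]\le\sqrt\eta$. We use the usual integration by parts of averaging theory. The primitive $G(t)=\int_0^th$ satisfies $|G|\le(\tau+1)\sqrt\eta$ on $[0,\tau]$. Let $w^0=e^{-tL_2}w(0)$. By Lemma \ref{lem:static}(iii), $\|w^0(t)\|_{H^1}\le Ce^{-\beta t}\|w(0)\|_{H^1}$. The function $p=w-w^0+G\,\Pi Aw^0$ satisfies
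\[
p_t+\cL p=G\,\big(\Pi Aw^0_t+\cL\,\Pi Aw^0\big),\qquad p(0)=0 .
\]
The operator $\Pi A$ is bounded from $H^j$ to $H^{j-1}$ for $j=0,1,2$. Hence the right-hand side is bounded in $L^2H^{-1}$ by $\omega\|w(0)\|_{H^1}$, and so is $G\,\Pi Aw^0$ in $L^2H^1$. Now \eqref{weak} gives (i). For (ii), apply \eqref{weak} to $p=z-G\,\Pi\cos\Theta$, which solves $p_t+\cL p=-G\,\cL\,\Pi\cos\Theta$.
\end{proof}

\section{Energy estimates for the shape}
Throughout this section, $(A_\eta)$ holds and $\eta$ is small. A \emph{$\sigma$-solution} on an interval $I$ is a solution $U\in H^1_{\rm loc}L^2\cap L^2_{\rm loc}H^2$ of \eqref{shape} with $\psi\perp\Theta'$ and $\sup_I|U|_1\le\sigma\le\rho_0$. We write
\[
\|U\|_S=\sup_I|U|_1+\Big(\int_I|U|_2^2\Big)^{1/2}.
\]
The linear equation $JU_t+KU=f$ can be solved by Fourier transform. Since $J^{-1}=J^T/(1+\alpha^2)$, testing $U_t=J^{-1}(f-KU)$ with $KU$ gives
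\begin{equation}\label{strong}
\frac d{dt}|U|_1^2+\frac{|U|_2^2}{1+\alpha^2}\le\|f\|^2 ,
\end{equation}
with no dependence on $\epsilon$.

\begin{lem}\label{lem:local}
There are $\rho_1,t_0\ge1/C$ such that all data with $|U(0)|_1\le\rho_1$ and $\psi(0)\perp\Theta'$ give rise to a $\rho_0$-solution on $[0,t_0]$. Every $\rho_0$-solution satisfies
\begin{equation}\label{apriori}
\frac d{dt}|U|_1^2+\frac1C|U|_2^2\le C,\qquad\text{and hence}\qquad\int_s^{s+1}|U|_2^2\le C .
\end{equation}
\end{lem}

\begin{proof}
Map $\tilde U$ to the solution of the linear equation with the given data and $f=N(H,\tilde U)+R(\tilde U)$. Consider the ball $\|\tilde U\|_S\le\rho_0$ in $CH^1\cap L^2H^2$. By \eqref{strong} and Lemma \ref{lem:nonlin}, the map is bounded on this ball by $C(\rho_1+t_0^{1/2}+\epsilon^{1/4})$ and has Lipschitz constant $C(t_0^{1/2}+\epsilon^{1/4})$. So it has a fixed point if $\rho_1$, $t_0$, and $\eta$ are small. The definition of $c$ keeps $(\psi,\Theta')$ constant. Finally, \eqref{apriori} follows from \eqref{strong} and $\|N+R\|\le C+C\epsilon^{1/4}|U|_2$.
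\end{proof}

Next we compare $\sigma$-solutions $U$ and $\tilde U$ for two fields $H$ and $\tilde H$ that satisfy $(A_\eta)$. We put $W=U-\tilde U$ and
\[
\Delta(t)=\|N(H,\tilde U)-N(\tilde H,\tilde U)\|\le C\|H-\tilde H\|_* .
\]
Let $\Delta_1\le\Delta$ be the norm of the first component of the same difference.

\begin{lem}\label{lem:diff}
Let $U,\tilde U$ be defined on $I=[0,t_1]$ with $t_1\le\tau$, and set $Z=|W(0)|_1+\|\Delta\|_{L^2(I)}$. Then
\begin{equation}\label{lip}
\|W\|_S+\|W_t\|_{L^2L^2}\le C_\tau Z .
\end{equation}
In particular, solutions are determined by their initial values. If $t_1=\tau$, then
\begin{align}
\|\psi_W\|_{L^2(\tau-1,\tau;H^1)}&\le Ce^{-\beta\tau}|W(0)|_1+(C_\tau\sigma+\omega)Z+C_\tau\|\Delta_1\|_{L^2(I)},\label{psi}\\
|W(\tau)|_1&\le(Ce^{-\beta\tau}+C_\tau\sigma+\omega)|W(0)|_1+C_\tau\|\Delta\|_{L^2(I)} .\label{step}
\end{align}
\end{lem}

\begin{proof}
Apply \eqref{strong} to $W$, use Lemma \ref{lem:nonlin}(i) and (ii), and absorb the term $C\sqrt\epsilon\,|W|_2^2$. This gives
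\begin{equation}\label{gron}
\frac d{dt}|W|_1^2+\frac1C|W|_2^2\le C(1+|U|_2^2)|W|_1^2+C\Delta^2 .
\end{equation}
Gronwall's inequality and \eqref{apriori} bound $\|W\|_S$. The equation for $W$ then bounds $W_t$, which proves \eqref{lip}.

By \eqref{row} and Lemma \ref{lem:nonlin}, we have $\partial_t\psi_W+\cL(t)\psi_W=f$ with
\[
\|f\|_{H^{-1}}\le C\epsilon^{1/4}\big(|W|_2+|U|_2|W|_1\big)+C(\sigma+\eta)|W|_1+\Delta_1 .
\]
Thus $\|f\|_{L^2H^{-1}}\le(C_\tau\sigma+\omega)Z+\|\Delta_1\|_{L^2(I)}$ by \eqref{apriori} and \eqref{lip}. Split $\psi_W$ into the homogeneous solution with data $\psi_W(0)\perp\Theta'$ and the inhomogeneous solution with zero data. Lemma \ref{lem:decay}(i) and \eqref{weak} give \eqref{psi}.

Finally, apply Gronwall's inequality to \eqref{gron} on $[s,\tau]$ and average over $s\in[\tau-1,\tau]$. With a constant independent of $\tau$, we get
\[
|W(\tau)|_1^2\le C\int_{\tau-1}^\tau|W|_1^2+C\|\Delta\|_{L^2(I)}^2 .
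\]
Since $|W|_1\le C\|\psi_W\|_{H^1}+C\sqrt\epsilon\,|W|_2$, estimates \eqref{lip} and \eqref{psi} imply \eqref{step}.
\end{proof}

The forcing $N(H,0)$ in \eqref{shape} is not small. The next lemma shows that the response to it is small nevertheless.

\begin{lem}\label{lem:zero}
If $\eta$ is small in dependence on $\tau$, the solution with $U(0)=0$ exists on $[0,\tau]$ and satisfies $\sup|U|_1\le\omega$.
\end{lem}

\begin{proof}
Suppose that $U$ is a $\sigma$-solution on $[0,t_1]\subset[0,\tau]$, where $\sigma\le\rho_1$. Lemma \ref{lem:nonlin} with $\tilde U=0$ gives
\[
\psi_t+\cL(t)\psi=h\Pi\cos\Theta+f,\qquad \|f\|_{H^{-1}}\le C\big(\epsilon^{1/4}|U|_2+\sigma|U|_1+\eta\big).
\]
Let $Y^2=\int_0^{t_1}|U|_1^2$. From Lemma \ref{lem:decay}(ii), \eqref{weak}, \eqref{norms}, and \eqref{apriori} we obtain $Y\le\omega+C_\tau\sigma Y$. Fix $\sigma$ with $C_\tau\sigma\le1/2$. Then $Y\le\omega$.

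By \eqref{apriori}, $\frac d{dt}|U|_1^4\le C|U|_1^2$. Hence $\sup|U|_1^4\le CY^2$, so $\sup|U|_1\le\omega$. For small $\eta$ this is less than $\sigma$, and Lemma \ref{lem:local} continues the solution up to time $\tau$.
\end{proof}

\section{The contraction argument}
We now iterate the estimates of Section 5 over time steps of a fixed length.

\begin{lem}\label{lem:entire}
There is $\rho\ge1/C$ such that the following holds under $(A_\eta)$ for small $\eta$.
\begin{enumerate}
\item[(i)] All data with $|U(s)|_1\le\rho$ and $\psi(s)\perp\Theta'$ give rise to a $\rho_1$-solution on $[s,\infty)$. Two such solutions, for fields $H$ and $\tilde H$, satisfy
\[
|W(t)|_1\le Ce^{-\beta(t-s)}|W(s)|_1+C\sup_{r\ge s}\|\Delta\|_{L^2(r,r+1)} .
\]
\item[(ii)] There is exactly one $\rho$-solution $U_H$ on $\R$, and $\sup|U_H|_1\le\omega$. Moreover,
\begin{equation}\label{dep}
\sup_t|U_H-U_{\tilde H}|_1\le C\sup_r\|\Delta\|_{L^2(r,r+1)}\le C\|H-\tilde H\|_* .
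\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We choose the constants in the following order. First fix $\tau$ with $Ce^{-\beta\tau}\le1/4$ in \eqref{step}. Next fix $\sigma\le\rho_1$ with $C_\tau\sigma\le1/8$ in \eqref{step}. Then fix $\rho\le\sigma$ with $C_\tau\rho\le\sigma/2$ in \eqref{lip}. Finally, take $\eta$ so small that $\omega\le\min\{1/8,\rho/4\}$ in \eqref{step} and in Lemma \ref{lem:zero}. For $\sigma$-solutions we then have
\begin{equation}\label{half}
|W(s+\tau)|_1\le\tfrac12|W(s)|_1+C\|\Delta\|_{L^2(s,s+\tau)} .
\end{equation}

Let $|U(s)|_1\le\rho$, and compare $U$ with the solution for the same field that vanishes at time $s$. As long as $U$ is a $\sigma$-solution, \eqref{lip} and Lemma \ref{lem:zero} give $|U|_1\le\sigma/2+\rho/4<\sigma$. Hence $U$ is a $\sigma$-solution on all of $[s,s+\tau]$, and \eqref{half} gives
\begin{equation}\label{rec}
|U(s+\tau)|_1\le\tfrac12|U(s)|_1+\omega\le\rho .
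\end{equation}
So the argument can be repeated. Iterating \eqref{half}, and using \eqref{lip} at intermediate times, we obtain (i) after decreasing $\beta$.

Let $U_n$ be the solution with $U_n(-n\tau)=0$. By \eqref{rec}, \eqref{lip}, and Lemma \ref{lem:zero}, we have $\sup|U_n|_1\le\omega$. By (i) and \eqref{lip}, the sequence $U_n$ converges in $H^1L^2\cap L^2H^2$ on compact time intervals. Its limit is $U_H$. Uniqueness and \eqref{dep} follow from (i) by letting $s\to-\infty$.
\end{proof}

We write $c_H(t)=c(H(t),U_H(t))$. Lemmas \ref{lem:nonlin}(i) and \ref{lem:entire} give
\begin{equation}\label{speed}
\|c_H-\mu h\|_\infty\le\omega,\qquad \|c_H-c_{\tilde H}\|_\infty\le C\|H-\tilde H\|_* .
\end{equation}
To control the drift, we need a sharper estimate for constant shifts of the field.

\begin{lem}\label{lem:drift}
Let $\gamma\in\R$, and let $H=h(t)$ and $\tilde H=h(t)-\gamma$ both satisfy $(A_\eta)$. If $\eta$ is small, then
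\[
\Big|\int_s^{s+1}(c_H-c_{\tilde H})\,dt-\mu\gamma\Big|\le\frac\mu2|\gamma|\qquad\text{for all }s\in\R .
\]
\end{lem}

\begin{proof}
Let $W=U_H-U_{\tilde H}$. By \eqref{dep} and \eqref{lip},
\[
\sup|W|_1+\|W_t\|_{L^2(s,s+1;L^2)}\le C|\gamma| .
\]
Both shapes are bounded by $\omega$, so Lemma \ref{lem:nonlin}(i) yields
\[
|c_H-c_{\tilde H}-\mu\gamma-h\,\ell(W)|\le\omega|\gamma| .
\]
It remains to estimate $B=\int_s^{s+1}h\,\ell(W)\,dt$. If $[h]\le\sqrt\eta$, an integration by parts in time gives $|B|\le C\sqrt\eta\,|\gamma|$.

Otherwise $\nu\le\sqrt\eta$. The first component of $N(H,0)-N(\tilde H,0)$ is $\gamma\Pi\cos\Theta$. Hence $\Delta_1\le\omega|\gamma|$ by \eqref{close} and Lemma \ref{lem:nonlin}(i). Apply \eqref{psi} on $[s+1-\tau',s+1]$, with a new length $\tau'\ge2$ and with $\sigma=\omega$. Since also $\|\chi_W\|\le C\sqrt\epsilon\,|\gamma|$, we find
\[
|B|\le\big(Ce^{-\beta\tau'}+\omega'\big)|\gamma| ,
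\]
where $\omega'\to0$ as $\eta\to0$ for fixed $\tau'$. We choose $\tau'$ large and then $\eta$ small.
\end{proof}

We are ready for the main results. The first concerns spatially uniform fields with arbitrary time dependence.

\begin{theorem}\label{thm:A}
Let $\alpha\in\R$, $M\ge1$, $0<a<1$, and $\nu_0>0$. There are $\eta,\rho,\beta,C>0$, depending only on these numbers, such that the following holds for \eqref{LLG} with $H=h(t)$ whenever
\[
0<\epsilon\le\eta,\qquad 0<\nu\le\nu_0,\qquad h\in\cA(M,a),\qquad \nu[h]\le\eta .
\]
\begin{enumerate}
\item[(i)] There is a solution $m_h$, defined for all $t\in\R$, with position $X_h$ and shape $U_h$, such that $\sup|U_h|_1\le\rho/2$. Every solution on $\R$ whose shape satisfies $\sup|U|_1\le\rho$ is a spatial translate of $m_h$. As $\eta\to0$, both $\sup|U_h|_1$ and $\|\dot X_h+\mu h\|_\infty$ tend to $0$, uniformly in $\epsilon$, $\nu$, and $h$.
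\item[(ii)] Initial data at time $s$ whose shape satisfies $|U(s)|_1\le\rho$ give rise to a unique solution on $[s,\infty)$. For some $\xi\in\R$ and all $t\ge s$, its position and shape satisfy
\[
|U(t)-U_h(t)|_1+|X(t)-X_h(t)-\xi|\le Ce^{-\beta(t-s)}|U(s)-U_h(s)|_1 .
\]
\item[(iii)] If $h$ is $T$-periodic, there is a number $\bar c(h)$ such that
\[
m_h(t+T,x)=m_h(t,x+\bar c(h)T).
\]
If $h+\gamma$ also satisfies the hypotheses and $\gamma\ne0$, then
\[
\frac\mu2\le\frac{\bar c(h+\gamma)-\bar c(h)}{\gamma}\le\frac{3\mu}2 .
\]
If $h(t+T/2)=-h(t)$, then $\bar c(h)=0$, so $m_h$ is $T$-periodic.
\end{enumerate}
\end{theorem}

\begin{proof}
A uniform field is the same in every frame, so \eqref{shape} does not involve $X$. Take $U_h$ from Lemma \ref{lem:entire} and put $X_h=-\int_0^tc_h$. Then (i) follows from that lemma and \eqref{speed}. Lemma \ref{lem:entire}(i) gives the estimate for the shape in (ii). The estimate for the position follows by integrating $|\dot X-\dot X_h|\le C|U-U_h|_1$ over $[t,\infty)$.

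If $h$ is $T$-periodic, uniqueness shows that $U_h$ and $c_h$ are $T$-periodic. Let $\bar c(h)$ be the mean of $c_h$. Averaging Lemma \ref{lem:drift} over long time intervals bounds the difference quotient.

Since $\Theta$ is odd, the shape equation is invariant under $U(y)\mapsto-U(-y)$, $h\mapsto-h$, and this transformation reverses the sign of $c$. If $h(t+T/2)=-h(t)$, uniqueness gives $U_h(t+T/2,y)=-U_h(t,-y)$. Thus $c_h(t+T/2)=-c_h(t)$, and $\bar c(h)=0$.
\end{proof}

The second result gives periodic walls without any symmetry of the field. As in \cite{Huber}, the field may depend on $x$.

\begin{theorem}\label{thm:B}
Let $\alpha,M,a,\nu_0$ be as above. There are $\eta,\gamma_0>0$, depending only on these numbers, with the following property. Let $0<\epsilon\le\eta$, $0<\nu\le\nu_0$, and $T>0$. Let $h\in\cA(M,a)$ and $k=k(t,x)$ be $T$-periodic in time, with
\[
\int_0^Th\,dt=0,\qquad \nu[h]\le\eta,\qquad \|k\|_*\le\eta .
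\]
Then for every $x_0\in\R$ there is $\gamma\in[-\gamma_0,\gamma_0]$ such that \eqref{LLG} with $H=h+k+\gamma$ has a $T$-periodic solution with position $x_0$ at time $0$. Its shape and $\gamma$ tend to $0$ uniformly as $\eta\to0$.

If $k=0$, this solution is a translate of $m_{h+\gamma}$, and it is exponentially stable in the sense of Theorem \ref{thm:A}(ii). In that case $\gamma$ is the only value in $[-\gamma_0,\gamma_0]$ for which $m_{h+\gamma}$ is periodic.
\end{theorem}

\begin{proof}
We use the preceding results for the class $\cA(M+1,(1+a)/2)$. Let $\eta_1$ be a value of $\eta$ for which they all hold. Put
\[
\gamma_0=\min\{(1-a)/2,\ \eta_1/(2\nu_0)\},\qquad \eta\le\eta_1/2 .
\]
For $|\gamma|\le\gamma_0$ and any continuous $T$-periodic function $X$, the field
\[
H_{X,\gamma}(t,y)=h(t)+\gamma+k(t,y+X(t))
\]
satisfies $(A_{\eta_1})$. By uniqueness, the corresponding shape and speed $c_{X,\gamma}$ are $T$-periodic. We have $|c_{X,\gamma}|\le C_1$ for a constant $C_1\le C$. Let $\bar c_{X,\gamma}$ be the mean of $c_{X,\gamma}$.

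By \eqref{speed}, $|\bar c_{X,\gamma}-\bar c(h+\gamma)|\le C\eta$. Since $h$ itself satisfies $(A_\eta)$ and has mean zero, \eqref{speed} also gives $|\bar c(h)|\le\omega$. With Theorem \ref{thm:A}(iii), we obtain
\[
|\gamma-\bar c_{X,\gamma}/\mu|\le\tfrac12|\gamma|+\omega_1 ,
\]
where $\omega_1\to0$ as $\eta\to0$. Take $\eta$ so small that $2\omega_1\le\gamma_0$.

Let $\mathcal K$ be the set of pairs $(X,\gamma)$ such that $X$ is $T$-periodic with Lipschitz constant at most $2C_1$, $X(0)=x_0$, and $|\gamma|\le2\omega_1$. It is a compact convex subset of $C([0,T])\times\R$. It is invariant under
\[
(X,\gamma)\mapsto\Big(t\mapsto x_0-\int_0^t(c_{X,\gamma}-\bar c_{X,\gamma}),\ \ \gamma-\bar c_{X,\gamma}/\mu\Big).
\]

We check that this map is continuous. Let $(X_n,\gamma_n)\to(X,\gamma)$, with fields $H_n$ and $H$. For almost every $t$, the functions $H_n(t)-H(t)$ are uniformly bounded in $L^2(x,x+1)$ and tend to $0$ in $L^2_{\rm loc}$. Summing over unit intervals, we get $\|(H_n(t)-H(t))f\|\to0$ for every $f\in H^1$. The field enters $N$ and $c$ only through products of this kind. By dominated convergence,
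\[
\|N(H_n,U_H)-N(H,U_H)\|+|c(H_n,U_H)-c(H,U_H)|\to0\qquad\text{in }L^2(0,T).
\]
Periodicity and the first inequality in \eqref{dep} then give $\sup|U_{H_n}-U_H|_1\to0$. Hence the speeds converge in $L^2(0,T)$, which proves continuity.

Schauder's theorem provides a fixed point. There $\bar c_{X,\gamma}=0$ and $\dot X=-c_{X,\gamma}$, so $X$ and $U_{H_{X,\gamma}}$ are the position and shape of a $T$-periodic solution. The shape is small by Lemma \ref{lem:entire}(ii) and \eqref{dep}. The statements for $k=0$ follow from Theorem \ref{thm:A}.
\end{proof}

The last result is stated in the original variables. It contains \cite[Theorem 6.1]{Huber} and assumes neither that $Q$ is small nor that $\nu$ is bounded.

\begin{theorem}\label{thm:C}
For all $Q,d>0$ there is a set $\Sigma\subset(0,\infty)$ that has only finitely many points in each bounded interval, contains no $\delta$ with $Q+\delta^2/d^2\le c_*$, and has the following property. Let $\delta\notin\Sigma$ and $\alpha\in\R$, and let $h\in C^{0,\vartheta}(\R,L^2)+C^{0,\vartheta}(\R,L^\infty)$ be $T$-periodic, where $0<\vartheta<1$. Then there is a smooth curve $\lambda\mapsto(m_\lambda,\gamma(\lambda))$, defined near $0$, such that $m_0$ is the static N\'eel wall, $\gamma(0)=0$, and $m_\lambda$ is a $T$-periodic solution of LLG with $h_{\rm ext}=\lambda h+\gamma(\lambda)$.
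\end{theorem}

\begin{proof}
Huber's argument proves this conclusion whenever $L_1$ is invertible. Indeed, after \cite[Lemma 3.3]{Huber}, the smallness of $\epsilon$ is assumed there only in Lemmas 5.2--5.4, Corollary 5.1, Lemma 6.2, and Theorem 6.1. In each of these it enters only through the invertibility of $\mathcal L_1^\epsilon$. Let $\Sigma$ be the set of thicknesses for which $L_1$ is not invertible. Since $\epsilon(1+\nu^2)=Q+\delta^2/d^2$, Lemma \ref{lem:L1} gives the stated properties of $\Sigma$.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(i)] For small $Q$, Theorems \ref{thm:A} and \ref{thm:B} cover three situations. If $\nu\le\eta/M$, the condition on $[h]$ is automatic, so any prescribed amplitude and period are allowed. For any $\nu\le\nu_0$, any prescribed amplitude is allowed if $h$ has mean zero and a short period, because $[h]\le T\|h\|_\infty$. Finally, taking $h=0$ in Theorem \ref{thm:B} gives periodic walls for every periodic field of size at most $\eta Q$, plus a constant. Here $\eta$ is independent of $Q$ and $T$, and no regularity in time is needed.
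\item[(ii)] The bound $a<1$ is the natural one for stable walls. Linearizing \eqref{LLG} at $\pm e_2$ shows that for a constant field with $|h|>1$ one of the two domains is itself linearly unstable.
\item[(iii)] We do not treat large amplitudes when both $\nu$ and the period are of order one. Nor do we treat the regime $|\alpha|\to\infty$ that leads to the wave equation of \cite{CMO,CLMMP}. Stability is proved only for spatially uniform fields, in the setting of Theorem \ref{thm:A}.
\end{enumerate}

\end{document}
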